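\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pow}{\mathrm{pow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title[Distortion of the handlebody groups]{Distortion of the handlebody groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a short elementary proof of the theorem of Hamenst\"adt and
  Hensel that handlebody groups are exponentially distorted in mapping
  class groups. A single argument covers all handlebodies of genus at
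  least $2$, with or without marked points and spots, and all solid
  tori with at least two marked points or spots.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a handlebody of genus $g$, possibly with finitely many
marked points and marked disks (called spots) on its boundary. The
mapping classes of $\partial V$ which extend over $V$ form the
handlebody group $\Map(V)<\Map(\partial V)$. Both groups are finitely
generated, so one can compare their word norms.

We say that a subgroup $H<G$ is \emph{at most exponentially distorted}
if $|h|_H\leq C^{|h|_G}$ for some constant $C$ and all $h\in H$. It is
\emph{at least exponentially distorted} if it contains a sequence
whose norms grow at most linearly in $G$ and at least exponentially in
$H$. It is \emph{exponentially distorted} if both hold. Broaddus, Farb
and Putman \cite{BFP11} showed that the Torelli group is at least
exponentially distorted, and asked about the handlebody group.
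Hamenst\"adt and Hensel \cite{HH12} gave the answer.

\begin{theorem*}
  Suppose that $g\geq 2$, or that $g=1$ and the total number of marked
  points and spots is at least two. Then $\Map(V)$ is exponentially
  distorted in $\Map(\partial V)$.
\end{theorem*}

In \cite{HH12} the lower bound is proved separately for marked points,
for spots, for solid tori, for closed surfaces of genus at least $3$,
and for genus $2$. Most of these cases use Alibegovi\'c's theorem
\cite{A02} that cyclic subgroups of $\Out(F_n)$ are undistorted. The
upper bound uses racks, which are analogs of train tracks. Its length
estimate rests on Teichm\"uller geodesics and on the distance formulas
of Masur--Minsky \cite{MM00} and Rafi \cite{R07}; the later paper
\cite{HH11} quotes the same estimate. The proof given here needs none
of these results. Besides textbook facts about surfaces and
handlebodies, it uses only Nielsen's generators of $\Aut(F_n)$ and the
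\v{S}varc--Milnor lemma.

For the lower bound we keep the idea of \cite{BFP11,HH12} of
conjugating a pushing map by the powers of a fixed mapping class.
Pushing one foot of a handle, as is done in \cite{HH12} for genus $2$,
turns out to settle all cases at once. The resulting elements are
detected by the highest power occurring in a cyclic word. This
invariant is due to Alibegovi\'c \cite{A02}, and the one property we
need can be checked by hand.

The main simplification is in the upper bound. As in \cite{HH12} and
\cite{He19}, we model $\Map(V)$ by filling graphs on $\partial V$
which contain a cut system, and we change cut systems by surgery. We
draw an entire surgery sequence inside one finite graph of polynomial
size. Two filling subgraphs which share a cut system can be turned
into each other by repeatedly adding an arc and deleting an edge. This
never disturbs the cut system, and the number of steps is bounded by
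the number of edges. The move is the edge swap of Lackenby and Purcell
\cite{LP24}, and the count is the familiar exchange argument for
spanning trees, seen from the dual graph. For related estimates in the
full mapping class group see \cite{DP19} and \cite{LY24}.

Section~\ref{sec:conventions} fixes notation, and
Section~\ref{sec:lower} proves the lower bound.
Section~\ref{sec:surgery} describes surgery of cut systems.
Section~\ref{sec:frames} introduces frames, the vertices of our model,
and Section~\ref{sec:model} proves the upper bound.

\section{Marked points, spots and cut systems}\label{sec:conventions}
Throughout, $V$ is a handlebody of genus $g\geq1$. Its marked points
and spots are finitely many pairwise disjoint points and closed disks
in $\partial V$. The group $G=\Map(\partial V)$ consists of the
orientation preserving homeomorphisms of $\partial V$ which permute
the marked points and fix the spots pointwise, up to isotopy through
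such maps. It is finitely generated \cite{FM12}. We write $H=\Map(V)$.
Finite generation of $H$ is well known, and will also follow from
Section~\ref{sec:model}.

Let $M$ be the set consisting of the marked points and one chosen
point on the boundary of each spot. Curves, arcs, disks and graphs are
piecewise linear (PL). Constants implied by the notation $O(\cdot)$
depend only on $V$ and on choices that have been fixed.

A \emph{cut system} is a union $\Sigma\subset\partial V$ of $g$
disjoint simple closed curves, missing the marked points and spots,
such that each curve bounds a disk in $V$ and
$\partial V\setminus\Sigma$ is connected. The last condition holds if
and only if the curves are linearly independent in
$H_1(\partial V;\ZZ/2)$. The curves of a cut system bound disjoint
disks which cut $V$ into a ball. Therefore \emph{an element of $G$
  which maps some cut system to a cut system lies in $H$}: extend it
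by coning, first over the disks and then over the ball.

\section{Pushing the foot of a handle}\label{sec:lower}
This section proves the first half of the main theorem.
\begin{theorem}\label{thm:lower}
  If $g\geq2$, or if $g=1$ and $|M|\geq2$, then $H$ is at least
  exponentially distorted in $G$.
\end{theorem}

Let $F$ be a free group with a finite basis $x,y,\ldots$. For a
nontrivial conjugacy class $w$, let $\pow(w)$ be the largest $r$ such
that some cyclically reduced representative of $w$ contains $r$
consecutive copies of a nonempty word.

\begin{lemma}[compare \cite{A02}]\label{lem:power}
  For every $\psi\in\Aut(F)$ there is a number $c$ such that
  $|\pow(\psi w)-\pow(w)|\leq c$ for all $w$.
\end{lemma}
\begin{proof}
  By Nielsen's theorem \cite[Section~I.4]{LS77}, $\Aut(F)$ is
  generated by the permutations and inversions of the basis, which
  preserve $\pow$, and the map $\nu$ which sends $x$ to $xy$ and fixes
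  the other basis elements. Inverting $y$ conjugates $\nu$ to
  $\nu^{-1}$. So it suffices to prove $\pow(\nu w)\geq\pow(w)-1$.

  Powers of $y$ are fixed by $\nu$. Any other class is a reduced
  cyclic word $z_1y^{n_1}\cdots z_ly^{n_l}$, where the $z_i$ are
  letters other than $y^{\pm1}$, the $n_i$ are integers, and indices
  are taken modulo $l$. The effect of $\nu$ is to add $1$ to $n_i$ if
  $z_i=x$, and to subtract $1$ from $n_i$ if $z_{i+1}=x^{-1}$. The net
  change is zero whenever $z_{i+1}=z_i^{-1}$, so the new cyclic word
  is again reduced.

  Suppose that $w$ contains $u^r$. If $u$ is a power of $y$, then some
  $|n_i|$ is at least $r$, and $\nu w$ contains $y^{\pm(r-1)}$.
  Otherwise $u^r$ contains $v^{r-1}z$, where $v$ is a cyclic
  permutation of $u$ with first letter $z\neq y^{\pm1}$. Each of these
  $r-1$ copies of $v$ is followed by $z$, so all of them are replaced
  by the same nonempty word.
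\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  We first choose a handlebody $U$ of positive genus, a space
  $Z\supset U$, and an arc $\eta\subset Z$ which meets $U$ only in its
  endpoints.
  \begin{itemize}
  \item If $g\geq2$, write $V$ as a handlebody $U$ with a one-handle
    attached along disks $D_0,D_1\subset\partial U$, where the handle
    misses the marked points and spots. Put $Z=V$ and let $\eta$ be
    the core of the handle.
  \item If $g=1$, put $U=V$ and let $D_0,D_1$ be two of the marked
    points or spots. Let $Z$ be $V$ with the cone over $M$ attached,
    and let $\eta$ join $D_0$ to $D_1$ through the cone.
  \end{itemize}
  Say that $\eta$ runs from $p_0\in D_0$ to $p_1\in D_1$. The group
  $F=\pi_1(Z,p_1)$ is free. Elements of $H$ extend over $Z$, and this
  gives a homomorphism $H\to\Out(F)$. It is well defined because every
  loop in $Z$ can be homotoped off the interior of $V$.

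  Choose a one-holed torus $T\subset\partial U$ around a handle of
  $U$, which contains $D_0$ in its interior and misses $D_1$ and all
  other marked points and spots. Thus $\pi_1(T,p_0)$ has a basis $a,b$
  such that $b$ is nullhomotopic in $U$ and $a$ belongs to a basis of
  $\pi_1(U,p_0)$. Let $\tau$ be a path in $U$ from $p_1$ to $p_0$.
  Then
  \[ x=\tau*\eta \qquad\text{and}\qquad y=\tau*a*\tau^{-1} \]
  are part of a basis of $F$, which we use to define $\pow$.

  Let $f$ be a product of two Dehn twists supported in
  $T\setminus D_0$ which acts on $H_1(T;\ZZ)$ by $a\mapsto2a+b$,
  $b\mapsto a+b$. The exponent sum $N_k$ of $a$ in $f^k(a)$ is at
  least $2^k$, and $f^k(a)$ is homotopic in $U$ to $a^{N_k}$. Let
  $h_t$ be an isotopy of $\partial U$, supported in $T$, which pushes
  $D_0$ once around $a$. That is, $h_0=\id$, $h_t(p_0)=a(t)$, and
  $h=h_1$ is the identity on $D_0$. Extended by the identity, $f$ and
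  $h$ define elements of $G$. Put
  \[ \varphi_k=f^khf^{-k}, \qquad\text{so that}\qquad
     |\varphi_k|_G\leq 2k|f|_G+|h|_G. \]

  Using a collar of $\partial U$, extend the isotopy $f^kh_tf^{-k}$ to
  an isotopy $\Phi_t$ of $U$ with $\Phi_0=\id$. The map $\Phi_1$ is
  the identity on $D_0\cup D_1$, so it extends by the identity over
  $V$. Hence $\varphi_k\in H$. The isotopy $\Phi_t$ fixes $p_1$ and
  moves $p_0$ along $f^k(a)$. Therefore $\Phi_1(\tau)$ is homotopic to
  $\tau*a^{N_k}$ with fixed endpoints, and $\varphi_k$ sends $x$ to
  $y^{N_k}x$.

  Let $c$ be a constant as in Lemma~\ref{lem:power} which works for
  the images of all the finitely many generators of $H$. Then
  \[ c\,|\varphi_k|_H\geq\pow(y^{N_k}x)-\pow(x)\geq2^k-1. \qedhere \]
\end{proof}

\section{Surgery paths inside a graph}\label{sec:surgery}
We turn to the upper bound, where only $g\geq1$ is assumed. The first
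lemma is the classical surgery along a wave (see \cite{M86} or
\cite[Section~5]{HH12}). We include a proof, since we use it for
curves which need not be in minimal position.

\begin{lemma}\label{lem:wave}
  Let $\Sigma,\Sigma'$ be transverse cut systems which intersect.
  There is an arc $\rho$ with $\rho\cap\Sigma=\partial\rho$ such that
  $\Sigma\cup\rho$ contains a cut system meeting $\Sigma'$
  transversely in fewer points than $\Sigma$ does. The arc $\rho$ is
  obtained by pushing a subarc of $\Sigma'$ off $\Sigma'$ by an
  arbitrarily small amount.
\end{lemma}
\begin{proof}
  Let $\D,\D'$ be systems of disjoint disks bounded by
  $\Sigma,\Sigma'$, in general position. Ignore the closed components
  of $\D\cap\D'$, and take an arc of $\D\cap\D'$ which is outermost in
  $\D'$. It cuts off a subarc $\sigma\subset\Sigma'$ whose interior
  misses $\Sigma$. The outermost arc lies in a single disk of $\D$,
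  and this disk is two-sided. So both ends of $\sigma$ meet the same
  curve $\alpha\subset\Sigma$, and from the same side.

  The endpoints of $\sigma$ divide $\alpha$ into arcs
  $\alpha_1,\alpha_2$. Each curve $\alpha_j\cup\sigma$ can be pushed
  off $\Sigma$, and hence bounds a disk in the ball obtained by
  cutting $V$ along $\D$. The classes of these two curves in
  $H_1(\partial V;\ZZ/2)$ add up to $[\alpha]$. So one of them, say
  $\alpha_1\cup\sigma$, is independent of the other $g-1$ curves of
  $\Sigma$, and replacing $\alpha$ by it gives a cut system.

  As $\partial V$ is orientable, $\alpha_1$ lies on the same side of
  $\sigma$ at both ends. Push $\sigma$ to that side, sliding its
  endpoints along $\alpha_1$, and call the result $\rho$. The new cut
  system has lost the two intersection points $\partial\sigma$ and has
  gained none.
\end{proof}

By a \emph{graph} we mean a finite graph embedded in $\partial V$
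whose vertex set contains $M$, and which meets the spots only in
points of $M$. Loops and multiple edges are allowed. After
subdivision, the union of two graphs is a graph.

\begin{lemma}\label{lem:path}
  Let $X$ be a graph with $n$ edges which contains cut systems
  $\Sigma$ and $\Sigma'$. There are cut systems
  $\Sigma=\Sigma_0,\Sigma_1,\ldots,\Sigma_l=\Sigma'$ with
  $l\leq2n+2$ and the following properties.
  \begin{enumerate}[i)]
  \item Each set $\partial V\setminus(\Sigma_i\cup\Sigma_{i+1})$ has
    at most $g+1$ components.
  \item $X\cup\Sigma_0\cup\dots\cup\Sigma_l$ is a graph with $O(n^2)$
    edges.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\Sigma_1$ be a close parallel copy of $\Sigma$. It avoids the
  vertices of $X$ and crosses $X$ transversely, at most once for each
  of the $2n$ ends of edges. Thus $X_1=X\cup\Sigma_1$ has $O(n)$
  edges. Starting with $\Sigma_1$, at most $2n$ applications of
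  Lemma~\ref{lem:wave} give cut systems
  $\Sigma_{i+1}\subset\Sigma_i\cup\rho_i$ ending with a system
  $\Sigma_{l-1}$ disjoint from $\Sigma'$.

  In every case $\Sigma_i\cup\Sigma_{i+1}$ arises from $\Sigma_i$ by
  adding one arc or $g$ disjoint circles. Each of these adds at most
  one complementary component, which proves i).

  At each step, choose $\rho_i$ so close to $\Sigma'$ that it misses
  the earlier arcs $\rho_j$, which are disjoint from $\Sigma'$, and
  meets $X_1$ at most once for each end of an edge of $X_1$. Then each
  of these at most $2n$ arcs adds $O(n)$ edges, which proves ii).
\end{proof}

\section{Frames}\label{sec:frames}
The \emph{faces} of a graph are the components that remain when the
graph and the spots are removed from $\partial V$. A graph
\emph{fills} if it is connected and its faces are open disks. A
\emph{leaf} is a vertex of valence one which is not in $M$. We use
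three elementary facts.
\begin{enumerate}[(a)]
\item A connected graph which contains a filling graph fills. Indeed,
  the new edges can be attached one at a time, and each of them either
  ends inside a face or divides a face into two disks.
\item Deleting from a filling graph an edge with different faces on
  its two sides gives a filling graph with one face fewer.
\item Deleting from a filling graph a leaf together with its edge
  gives a filling graph with the same number of faces. To \emph{prune}
  a graph is to repeat this until no leaf remains. Pruning does not
  affect any simple closed curve in the graph.
\end{enumerate}

\begin{defi}
  A \emph{frame} is a filling graph without leaves which contains a
  cut system and has at most $g+1$ faces.
\end{defi}
We regard frames as subsets of $\partial V$, so subdividing an edge
does not change a frame. Since it has no leaves, a frame contained in
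a graph $X$ is a union of edges of $X$.

\begin{lemma}\label{lem:extend}
  Let $X$ be a filling graph and let $A\subset X$ be a nonempty union
  of cut systems such that $\partial V\setminus A$ has $r\leq g+1$
  components. Then there is a frame $\Gamma$ with $r$ faces and
  $A\subset\Gamma\subset X$.
\end{lemma}
\begin{proof}
  Apply (b) to edges outside $A$ as long as possible. Afterwards no
  edge outside $A$ separates two different faces, so each component of
  $\partial V\setminus A$ contains exactly one face. Now prune.
\end{proof}
A cut system can be completed to a filling graph by adding edges, so
frames exist.

\begin{lemma}\label{lem:action}
  The action of $H$ on isotopy classes of frames has finitely many
  orbits and finite stabilizers.
\end{lemma}
\begin{proof}
  Take as vertices of a frame $\Gamma$ only the points of $M$ and the
  points of valence at least three. If there are $v$ vertices, $e$
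  edges and $r$ faces, then $v-e+r=2-2g$ and $2e\geq3(v-|M|)$. Hence
  $e\leq3(3g-1+|M|)$.

  So $\Gamma$ and the spots form a cell decomposition of $\partial V$
  with a bounded number of cells. Record in addition the orientation
  of $\partial V$, the individual marked points and spots, and a cut
  system in $\Gamma$. There are finitely many combinatorial types of
  such data. Two frames of the same type differ by an orientation
  preserving homeomorphism, which can be taken to fix the spots
  pointwise because the only vertex on a spot is its point of $M$.
  This homeomorphism maps a cut system to a cut system, so it defines
  an element of $H$.

  Finally, a mapping class which preserves $\Gamma$ and each of its
  oriented edges preserves each face, and is trivial by the Alexander
  trick. So stabilizers are finite.
\end{proof}

\section{The graph of frames}\label{sec:model}
\begin{defi}
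  The vertices of the \emph{graph of frames} $\F$ are the isotopy
  classes of frames. Two of them are adjacent if they have
  representatives one of which contains the other. We write $d$ for
  the path distance in $\F$.
\end{defi}
A frame contains only finitely many frames. By Lemma~\ref{lem:action},
$H$ therefore acts on $\F$ with finitely many orbits of vertices and
edges and with finite stabilizers. In particular, $\F$ is locally
finite.

The next lemma takes the place of the distance formulas.
\begin{lemma}\label{lem:swap}
  Let $\Gamma,\Gamma'$ be frames contained in a graph $X$ with $n$
  edges. If they contain a common cut system $\Sigma$, then
  $d(\Gamma,\Gamma')\leq2n+3$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:extend}, each of the two frames contains a frame
  with one face which contains $\Sigma$. At the cost of two steps we
  may thus assume that $\Gamma$ and $\Gamma'$ have one face each. If
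  $\Gamma'\subset\Gamma$, at most one more step is needed.

  Otherwise $\Gamma'$ enters the face of $\Gamma$. Inside this open
  disk $\Gamma'$ has no vertex of valence one. It has no simple closed
  curve there either, since such a curve would give $\Gamma'$ a second
  face. Hence $\Gamma'$ contains an arc $\gamma$ which crosses the
  disk and has its (possibly equal) endpoints on $\Gamma$. Then
  $\Gamma\cup\gamma$ is a frame with two faces.

  The face of $\Gamma'$ is connected and meets both of these faces. So
  some edge of $X$ in $\Gamma\cup\gamma$ has the two faces on its two
  sides and does not lie in $\Gamma'$. Delete this edge and prune. As
  $\Sigma\subset\Gamma'$, the result is a frame $\Gamma_1\subset X$
  with one face which still contains $\Sigma$.

  We have $d(\Gamma,\Gamma_1)\leq2$, and $\Gamma_1$ contains fewer
  edges of $X$ outside $\Gamma'$ than $\Gamma$ does. The step can
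  therefore be repeated at most $n$ times before we reach a frame
  containing $\Gamma'$.
\end{proof}

\begin{prop}\label{prop:distance}
  If $\Gamma,\Gamma'$ are frames and $\Gamma\cup\Gamma'$ is a graph
  with $n$ edges, then $d(\Gamma,\Gamma')=O(n^3)$. In particular, $\F$
  is connected.
\end{prop}
\begin{proof}
  Apply Lemma~\ref{lem:path} to $X=\Gamma\cup\Gamma'$ and cut systems
  $\Sigma\subset\Gamma$, $\Sigma'\subset\Gamma'$. The graph
  \[ Y=\Gamma\cup\Gamma'\cup\Sigma_0\cup\dots\cup\Sigma_l \]
  has $O(n^2)$ edges. A curve of a cut system is nonseparating, so it
  cannot lie in a face of $\Gamma$ and must meet $\Gamma$. Hence $Y$
  is connected, and it fills by (a). Lemma~\ref{lem:extend} gives
  frames $\Delta_i\subset Y$ containing $\Sigma_i\cup\Sigma_{i+1}$.
  Any two consecutive terms of the sequence
  \[ \Gamma,\ \Delta_0,\ \ldots,\ \Delta_{l-1},\ \Gamma' \]
  lie in $Y$ and share a cut system. By Lemma~\ref{lem:swap} their
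  distance is $O(n^2)$, and $l\leq2n+2$.
\end{proof}

The \v{S}varc--Milnor lemma \cite[Proposition~I.8.19]{BH99} states
that a group acting properly and cocompactly by isometries on a length
space is finitely generated, and that its orbit maps are
quasi-isometries. It now applies to the action of $H$ on $\F$. For a
fixed frame $\Gamma$ and all $\varphi\in H$ we obtain
\begin{equation}\label{eq:orbit}
  |\varphi|_H=O\bigl(d(\Gamma,\varphi\Gamma)+1\bigr).
\end{equation}

The following statement and Theorem~\ref{thm:lower} together are the
main theorem.
\begin{theorem}\label{thm:upper}
  For $g\geq1$ and any number of marked points and spots, $H$ is at
  most exponentially distorted in $G$.
\end{theorem}
\begin{proof}
  Fix a triangulation of $\partial V$ defining its PL structure. By a
  \emph{segment} we mean a straight segment in one of its triangles.
  Represent a finite symmetric generating set of $G$ by PL
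  homeomorphisms. Each of them maps every triangle of some finite
  subdivision affinely into a triangle of the fixed triangulation.
  Since triangles are convex, there is a number $\lambda\geq2$ such
  that each generator maps every segment to a union of at most
  $\lambda$ segments.

  Let $\varphi\in H$ and $k=|\varphi|_G$. Represent $\varphi$ by a
  composition of $k$ of these homeomorphisms. Then
  $\Gamma\cup\varphi\Gamma$ is a union of $O(\lambda^k)$ segments. Two
  segments meet in a point, in a segment, or not at all, so this union
  is a graph with $O(\lambda^{2k})$ edges.
  Proposition~\ref{prop:distance} and \eqref{eq:orbit} give
  $|\varphi|_H=O(\lambda^{6k})$.
\end{proof}

\end{document}
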